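\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Sc}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eps}{\varepsilon}
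\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Singular supports of $p$-adic distributions]{A characterization of singular supports of distributions on $p$-adic spaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth algebraic variety over a $p$-adic field $F$ and let $\xi$ be a distribution on $X(F)$. Aizenbud defined the singular support of $\xi$ as the Zariski closure of its wave front set. He proved that over smooth points of the support it is invariant under conormal shifts, and conjectured that it is coisotropic.

We determine exactly which subvarieties of $T^*X$ are singular supports. The main step is a shift theorem with no smoothness hypothesis: through every point of the wave front set there passes a translate of a limit of conormal spaces which lies in the singular support. We then show that there is no other restriction.

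For unrestricted distributions, the failure of the conjecture already follows from work of Cluckers, Halupczok, Loeser and Raibaut. We settle three ways in which one could try to save it:
\begin{itemize}
\item it holds for supports of dimension at most $1$, and in no higher dimension;
\item it fails for distributions equivariant under a group with finitely many orbits;
\item it fails for every enlargement of the wave front set that has the standard properties of a singular support.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A distribution $\xi$ on a smooth algebraic variety $X$ over a local field $F$ has a singular support $SS(\xi)\subset T^*X$. Its definition depends on the type of the field.
\begin{itemize}
\item For Archimedean $F$ it is the characteristic variety of the $D$-module generated by $\xi$. It is coisotropic by the integrability theorem \cite{SKK,Gab}.
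\item For non-Archimedean $F$ it was defined in \cite{Aiz} as the Zariski closure of the wave front set $WF(\xi)$ of \cite{Hef}. Here $WF(\xi)$ includes the zero covectors over $\Supp(\xi)$, so that $SS(\xi)$ remembers the Zariski closure of the support.
\end{itemize}
From now on $F$ is non-Archimedean of characteristic $0$. The main theorem of \cite{Aiz} says that if $\xi$ is supported on a subvariety $Y$ and $y$ is a \emph{smooth} point of $Y$, then the fiber $WF_y(\xi)$ is invariant under shifts by the conormal space $CN^X_{Y,y}$. It gives no information over the singular points of $Y$. In \cite[\S 4.2]{Aiz} it is conjectured that $SS(\xi)$ is always coisotropic.

In this paper we find the exact condition that takes the place of coisotropy.

\subsection{Main results}$ $\\
Let $Y\subset X$ be a smooth locally closed subvariety and $y\in X(F)$. Denote by $\cN_y(Y)$ the set of subspaces of $T^*_yX$ that are limits of conormal spaces $CN^X_{Y,y_i}$, where $y_i\in Y(F)$ and $y_i\to y$.

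\begin{introthm}\label{A}
Let $\xi\in\Sc^*(X(F))$. Let $Y_1,\dots,Y_m\subset X$ be smooth locally closed subvarieties such that $\Supp(\xi)$ lies in the topological closure of $\bigcup Y_a(F)$. Then for every $(y,v)\in WF(\xi)$ there is $N\in\bigcup_a\cN_y(Y_a)$ such that $v+N$ lies in the Zariski closure of $WF_y(\xi)$.
\end{introthm}

For instance, the $Y_a$ can be the strata of an arbitrarily singular variety containing the support. The Zariski closure cannot be omitted (Example \ref{axes}).

Let $S\subset T^*X$ be a closed conic subvariety. We call a point $(y,v)\in S(F)$ \textbf{ruled} if there are a smooth locally closed subvariety $Y\subset X$ and $N\in\cN_y(Y)$ such that
$$CN_Y^X\subset S\qquad\text{and}\qquad v+N\subset S_y .$$
We call $S$ \textbf{conormally ruled} if its ruled points are Zariski dense in it.

\begin{introthm}\label{B}
For a closed subvariety $S\subset T^*X$ the following are equivalent.
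\begin{enumerate}
\item[(i)] $S=SS(\xi)$ for some distribution $\xi$ on $X(F)$.
\item[(ii)] $S=SS(\xi)$ for some finite complex measure $\xi$ on $X(F)$.
\item[(iii)] $S$ is conic and conormally ruled.
\end{enumerate}
\end{introthm}

As a consequence, if $\dim X=n$ and the support has Zariski closure of dimension $d\geq1$, then every component of $SS(\xi)$ has dimension at least $n-d+1$. This bound is sharp, and the conjecture holds exactly in the range $d\leq 1$ (Corollary \ref{dim}).

The distributions that occur in representation theory are far from arbitrary, and one may hope that the conjecture is true for them. It is not.

\begin{introthm}\label{C}
There are a smooth variety $X$ of dimension $5$, an algebraic group $G$ acting on $X$ with finitely many geometric orbits, and a distribution $\xi$ on $X(F)$, equivariant with respect to a character of $G(F)$, such that $SS(\xi)$ has an irreducible component of dimension $3$. In particular $SS(\xi)$ is not coisotropic.
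\end{introthm}

One may also hope that the Zariski closure of $WF(\xi)$ is merely too small, and that a larger variety is the right analog of the characteristic variety. The next theorem excludes this. Conditions (b)--(d) in it come from the list in \cite[\S 4.2]{Aiz}, and the Archimedean singular support satisfies all four.

\begin{introthm}\label{D}
It is impossible to attach to every smooth variety $X$ and every $\xi\in\Sc^*(X(F))$ a closed subvariety $S(\xi)\subset T^*X$ so that the following hold.
\begin{enumerate}
\item[(a)] $WF(\xi)\subset S(\xi)$, and $S(\xi|_{U(F)})\subset S(\xi)$ for Zariski open $U\subset X$.
\item[(b)] If an algebraic group $G$ acts on $X$ and $\xi$ is $G(F)$-invariant, then the covectors in $S(\xi)$ annihilate the vector fields of the action.
\item[(c)] If $X=V$ is a vector space and $\widehat\xi$ is supported on a closed algebraic cone $Z\subset V^*$, then $S(\xi)\subset V\times Z$.
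\item[(d)] $S(\xi)$ is coisotropic.
\end{enumerate}
\end{introthm}

\subsection{Related results}$ $\\
The closest result after \cite{Aiz} is \cite[Theorem 2.8.9]{CHLR}, a $p$-adic version of \cite[Theorem 8.1.4]{Hor}. It says that, \emph{away from the zero section}, every closed cone is a wave front set. Applied to a line in one cotangent space, it shows that the conjecture as stated is false for $\dim X\geq2$, and we do not claim this fact as new. That theorem does not control the support. It corresponds to the case of Theorem \ref{B} in which $S$ contains the zero section, where one can take $Y=X$ and $N=0$. Our proof of (iii)$\Rightarrow$(ii) adapts H\"ormander's construction to measures on submanifolds. The papers \cite{AD,AC} bound wave front sets of distributions of algebraic origin from above by Lagrangian varieties. Theorem \ref{C} shows that the singular support of such a distribution need not itself be Lagrangian.

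To prove Theorem \ref{A} we magnify $\xi$ near $y$, in the spirit of the tangent measures of \cite{Pre}, and apply the theorem of \cite{Aiz} to the \emph{Fourier transform} of the limit distribution. The combination of that theorem with a bound like Lemma \ref{asym} appears in Sun's uncertainty theorem \cite[Appendix C]{Sun}. To return to $\xi$ we use two classical geometric facts: biduality, and specialization of Lagrangian varieties \cite{FKM,LT}.

Our classification concerns $SS(\xi)$. We do not classify the sets $WF(\xi)$ themselves.

\subsection{Structure of the paper}$ $\\
Section \ref{prel} fixes notation and collects facts on wave front sets. Section \ref{geom} contains the geometric lemmas. Theorem \ref{A} is proved in subsection \ref{secA} and Theorem \ref{B} in subsection \ref{secB}. Section \ref{app} is devoted to the conjecture: it treats supports of a given dimension and proves Theorems \ref{C} and \ref{D}.

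\section{Notations and preliminaries}\label{prel}

\begin{itemize}
\item $\cO$ is the ring of integers of $F$, $\varpi$ is a uniformizer, $q=\#\cO/\varpi\cO$ and $|\varpi|=q^{-1}$. We fix an additive character $\kappa$ of $F$ which is trivial on $\cO$ but not on $\varpi^{-1}\cO$.
\item Varieties are reduced and, unless we extend scalars explicitly, defined over $F$. The smooth locus of $Y$ is $Y^{\sm}$. If $Y$ is smooth and irreducible, every non-empty open subset of $Y(F)$ is Zariski dense in $Y$.
\item $\overline A$ is the Zariski closure of $A$, and $\cl(A)$ is its closure in the analytic topology. Limits are taken in the analytic topology.
\item $X$ is a smooth variety of pure dimension $n$ and $p:T^*X\to X$ is the projection. For $S\subset T^*X$ we put $S_y:=S\cap T^*_yX$. We call $S$ conic if it is stable under homotheties of the fibers.
\item A subvariety of $T^*X$ is coisotropic if its ideal sheaf is closed under the Poisson bracket. This is equivalent to all its components being coisotropic, and they then have dimension at least $n$.
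\item The space $V=F^n$ and its dual $V^*$ carry the maximum norms. Balls are compact and open, with radii in $q^{\mathbb Z}$.
\item The set $\cN_y(Y)$ is the fiber over $y$ of a closed subset of the Grassmannian bundle of $T^*X(F)$. Hence it is compact.
\end{itemize}

\subsection{Distributions and Fourier transform}$ $\\
We write $\Sc$ for locally constant compactly supported functions and $\Sc^*$ for the full linear dual. For $h\in\Sc(V^*)$ and $u\in\Sc^*(V)$ put
$$\widehat h(x)=\int h(v)\kappa(\la x,v\ra)\,dv,\qquad \la\widehat u,h\ra=\la u,\widehat h\ra .$$
If $u$ has compact support then $\widehat u$ is the function $v\mapsto\la u,\kappa(\la\cdot,v\ra)\ra$.

\begin{lemma}\label{phase}
Let $B=\{s\in F^d: |s|\leq r\}$ and let $h:B\to F$ be $c$-Lipschitz. If $a\in F^d$ and $|a|>\max(c,1/r)$, then $\int_B\kappa(\la s,a\ra+h(s))\,ds=0$.
\end{lemma}
\begin{proof}
We may assume that $h(0)=0$ and $|a_1|=|a|$. The map $s\mapsto s+a_1^{-1}h(s)e_1$ is an isometry of the compact space $B$ into itself. So it is bijective and preserves the Haar measure. It turns the integral into $\int_B\kappa(\la s,a\ra)\,ds=0$.
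\end{proof}

\subsection{The wave front set}

\begin{definition}
Let $U\subset V$ be open and $\xi\in\Sc^*(U)$. A point $(x,v)\in U\times V^*$ lies outside $WF(\xi)$ if it has a neighborhood $A\times D$ such that, for each $\phi\in\Sc(A)$, the function $\widehat{\phi\xi}$ vanishes on $\lambda D$ for all sufficiently large $\lambda\in F$.
\end{definition}

We use the following standard facts, see \cite{Hef} and \cite[\S 2.1.3 and \S 4.1]{Aiz}. The set $WF(\xi)$ is closed and conic, and $(x,0)\in WF(\xi)$ exactly when $x\in\Supp(\xi)$. It is compatible with restriction to open sets, with analytic isomorphisms, and with pullback along the projection of a product. In particular it is defined on manifolds. For locally constant $f_i$ we have $WF(f_1\xi_1+f_2\xi_2)\subset WF(\xi_1)\cup WF(\xi_2)$. If $\mu$ is a locally constant compactly supported measure on a submanifold $Y$, then straightening $Y$ shows that $WF(\mu)$ is the part of the conormal bundle of $Y$ over $\Supp(\mu)$.

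For a distribution on an open subset of $X(F)$ we put $SS(\xi):=\overline{WF(\xi)}\subset T^*X$.

\begin{theorem}[{\cite[Theorem 4.1.2]{Aiz}}]\label{shift}
Let $\xi$ be a distribution on an analytic manifold $M$ which, near a point $y$, is supported on a submanifold $Y\ni y$. Then $WF_y(\xi)$ is invariant under shifts by $CN^M_{Y,y}$. In particular $CN^M_{Y,y}\subset WF_y(\xi)$ if $y\in\Supp(\xi)$.
\end{theorem}

\begin{lemma}\label{one}
Let $\xi\in\Sc^*(U)$. Then $(x,v)\notin WF(\xi)$ if and only if there are balls $x\in A\subset U$ and $v\in D\subset V^*$ such that $\widehat{1_A\xi}$ vanishes on $\lambda D$ for all large $\lambda$.
\end{lemma}
\begin{proof}
Necessity is clear. For $\phi\in\Sc(A)$, the function $\widehat{\phi\xi}$ is the convolution of $\widehat{1_A\xi}$ with a compactly supported function. For large $\lambda$ the ball $\lambda D$ is stable under shifts by a given compact set. This proves sufficiency.
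\end{proof}

\begin{lemma}\label{asym}
Let $u\in\Sc^*(V)$ and $(v,w)\in WF(\widehat u)\subset V^*\times V$. Then $w=\lim t_kz_k$ for some $z_k\in\Supp(u)$ and $t_k\in F^\times$ with $t_k\to0$.
\end{lemma}
\begin{proof}
Fix a ball $A\ni v$. The Fourier transform of $1_A\widehat u$ is $x\mapsto\la u,\widehat{1_A}(\cdot+x)\ra$. It vanishes unless $-x$ is within a fixed distance of $\Supp(u)$. By Lemma \ref{one} it is non-zero at some points $\lambda_kw_k$ with $\lambda_k\to\infty$ and $w_k\to w$. Take $t_k=-\lambda_k^{-1}$.
\end{proof}

\section{Isotropic varieties}\label{geom}

The facts in this section are essentially classical, cf. \cite{FKM,LT}. We prove them in the form that we need. Let $\alpha=\la dx,v\ra$ be the Liouville form on $T^*V=V\times V^*$. We call a subvariety of $T^*V$ \textbf{$\alpha$-isotropic} if $\alpha$ vanishes on its smooth locus. Closures of conormal bundles are examples.

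\subsection{Biduality}

\begin{lemma}\label{sub}
Let $\Lambda\subset T^*V$ be a closed $\alpha$-isotropic subvariety.
\begin{enumerate}
\item[(i)] Every subvariety of $\Lambda$ is $\alpha$-isotropic.
\item[(ii)] If $C\subset V$ is an irreducible subvariety, then $\Lambda_w\subset CN^V_{C,w}$ for all $w$ in a dense open subset of $C^{\sm}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By induction on the codimension it suffices to treat a prime divisor $\Lambda_1$ in an irreducible $\Lambda$. The pullback of $\alpha$ to the normalization of $\Lambda$ vanishes on the smooth locus. This locus contains the generic point of a prime divisor $\Delta$ lying over $\Lambda_1$. So $\alpha$ vanishes generically on $\Delta$. The map $\Delta\to\Lambda_1$ is generically \'etale, and the claim follows.

(ii) Partition $\Lambda\cap p^{-1}(C^{\sm})$ into finitely many smooth subvarieties. By generic smoothness, over a dense open subset of $C^{\sm}$ each of them is empty or projects submersively. By (i), $\alpha$ vanishes on each of them. At a point $(w,v)$ where the projection is submersive, this means that $v$ annihilates $T_wC$.
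\end{proof}

\begin{proposition}\label{bidual}
Let $\Lambda\subset T^*V$ be closed and $\alpha$-isotropic. Let $Z\subset V^*$ be an irreducible closed cone, and let $R\subset Z^{\sm}(F)$ be such that $F^\times R$ is Zariski dense in $Z$. Then there are $v\in R$ and $w\in CN^{V^*}_{Z,v}(F)\subset V$ such that $v+\Lambda_w\subset Z$.
\end{proposition}
\begin{proof}
Let $M\subset V\times Z$ be the closure of $\{(w,v): v\in Z^{\sm},\ w\in CN^{V^*}_{Z,v}\}$. It is irreducible of dimension $n$. On $M$ we have $\la w,dv\ra=0$, and also $\la w,v\ra=0$ because $Z$ is a cone. Hence $M$ is $\alpha$-isotropic.

Let $C=\overline{p(M)}$. By Lemma \ref{sub} there is a dense open $C^0\subset C^{\sm}$ over which both $M$ and $\Lambda$ lie in $CN^V_{C^0}$. The latter is irreducible of dimension $n$, so it equals $M\cap p^{-1}(C^0)$. Thus for $w\in C^0$ the fiber $M_w$ is a linear space, and $\Lambda_w\subset M_w\subset Z$.

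The $F$-points $(w,\lambda v)$ of $M$ with $v\in R$ and $\lambda\in F^\times$ are Zariski dense in $M$. Choose one with $w\in C^0$. Then $v\in M_w$, and so $v+\Lambda_w\subset M_w\subset Z$.
\end{proof}

\subsection{Limits of isotropic varieties}

\begin{proposition}\label{limits}
Let $\Lambda\subset T^*V$ be closed and $\alpha$-isotropic.
\begin{enumerate}
\item[(i)] Let $g_i(x)=a_ix+b_i$, where $a_i\in F^\times$, $b_i\in V$ and $i\in\mathbb N$. There are an infinite set $I\subset\mathbb N$ and a closed $\alpha$-isotropic subvariety containing every limit
$$\lim\,(g_{i_k}(x_k),v_k),\qquad (x_k,v_k)\in\Lambda(F),\quad i_k\in I,\quad i_k\to\infty.$$
\item[(ii)] There is a closed $\alpha$-isotropic subvariety containing every limit
$$\lim\,(t_kx_k,v_k),\qquad (x_k,v_k)\in\Lambda(F),\quad t_k\in F^\times,\quad t_k\to0.$$
\end{enumerate}
\end{proposition}

The proof rests on the following specialization lemma, in which we work over the algebraic closure of $F$ and give fibers their reduced structure.

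\begin{lemma}\label{spec}
Let $B$ be a smooth curve, $b\in B$, and let $\cZ\subset B\times T^*V$ be a closed subvariety with no component inside the fiber $\cZ_b$. If all the other fibers are $\alpha$-isotropic, then so is $\cZ_b$.
\end{lemma}
\begin{proof}
We may assume that $\cZ$ is irreducible and dominates $B$. Let $t$ be a local parameter at $b$. By generic smoothness, $\alpha\wedge dt=0$ on the smooth locus of the normalization $\widetilde\cZ$. Each component of $\cZ_b$ is the image of a prime divisor $\Delta\subset\widetilde\cZ$ under a generically \'etale map. At a general point of $\Delta$ both $\Delta$ and $\widetilde\cZ$ are smooth, and \'etale locally $t=s^m$, where $s$ is an equation of $\Delta$. Then $ms^{m-1}\alpha\wedge ds=0$, so $\alpha\wedge ds=0$, and $\alpha$ vanishes on $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
(ii) Apply the lemma to the Zariski closure of $\{(t,tx,v): t\neq0,\ (x,v)\in\Lambda\}$ in $\mathbb A^1\times T^*V$, and take the fiber over $0$.

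(i) The algebraic group $\Gamma$ of maps $g(x)=ax+b$ acts on $T^*V$ by $(x,v)\mapsto(g(x),v)$. This action multiplies $\alpha$ by constants, and it extends to the projective completion $\mathbb P^{2n}$. The closure of $\Lambda$ in $\mathbb P^{2n}$ defines an $F$-point $h_0$ of the Hilbert scheme $\mathcal H$ of subschemes with the same Hilbert polynomial. Recall that $\mathcal H$ is projective and that the universal subscheme of $\mathcal H\times\mathbb P^{2n}$ is closed and flat over $\mathcal H$.

Since $\mathcal H(F)$ is compact, $g_ih_0$ converges to some $h\in\mathcal H(F)$ along an infinite set $I$. Let $\Lambda'$ be the reduced intersection of $T^*V$ with the subscheme corresponding to $h$. As the universal subscheme is closed, $\Lambda'$ contains all the limits in question.

The point $h$ lies in the Zariski closure of the orbit $\Gamma h_0$. So, over the algebraic closure of $F$, there is a map from a smooth curve $B$ to $\mathcal H$ which sends a point $b$ to $h$ and $B-\{b\}$ into the orbit. Pull back the universal subscheme and intersect it with $B\times T^*V$. By flatness the result has no component over $b$. By the lemma, $\Lambda'$ is $\alpha$-isotropic.
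\end{proof}

\section{The structure of the wave front set and of the singular support}

\subsection{The wave front set over singular points}\label{secA}$ $\\
We prove Theorem \ref{A} in the following microlocal form.

\begin{theorem}\label{Aloc}
Let $\xi\in\Sc^*(X(F))$ and let $Y_1,\dots,Y_m\subset X$ be smooth locally closed subvarieties with $\Supp(\xi)\subset\bigcup\cl(Y_a(F))$. Let $(y,v)\in WF(\xi)$. Then there is $N\in\bigcup\cN_y(Y_a)$ such that
$$v+N\subset\overline{WF_y(\xi)\cap D}$$
for every neighborhood $D$ of $v$ in $T_y^*X$.
\end{theorem}

The analytic ingredient is the following proposition. It replaces the asymptotic vanishing in the definition of the wave front set by exact vanishing.

\begin{proposition}\label{blow}
Let $U\subset V$ be open, $\xi\in\Sc^*(U)$, $(y,v)\in WF(\xi)$, and let $D\ni v$ be a ball. There are maps $g_i(x)=\lambda_i(x-x_i)$, with $x_i\to y$ and $\lambda_i\to\infty$, such that for every infinite set $I\subset\mathbb N$ there is $u\in\Sc^*(V)$ with the following properties.
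\begin{enumerate}
\item[(i)] $\Supp(\widehat u)$ meets $D$ and is contained in $WF_y(\xi)$.
\item[(ii)] Every point of $\Supp(u)$ has the form $\lim g_{i_k}(\sigma_k)$, where $\sigma_k\in\Supp(\xi)$, $i_k\in I$ and $i_k\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Multiplying $\xi$ by the characteristic function of a ball around $y$, we may view it as a compactly supported distribution on $V$. Let $L\subset V$ be the ball which is the annihilator of $D-v$ with respect to $\kappa$. Put
$$f_0:=\widehat{1_D}=\vol(D)\,1_L\,\kappa(\la\cdot,v\ra).$$
Let $A_i$ be balls shrinking to $y$. By Lemma \ref{one} there are $v_i\in D$ and $\lambda_i\in F^\times$ such that
$$|\lambda_i|\geq i,\qquad \lambda_i^{-1}L\subset A_i-y,\qquad \widehat{1_{A_i}\xi}(\lambda_iv_i)\neq0.$$
The ball $A_i$ is a finite disjoint union of cosets of $\lambda_i^{-1}L$. So the last inequality remains true when $A_i$ is replaced by one of them, say $x_i+\lambda_i^{-1}L$. This defines $g_i$. Put $\xi_i:=(g_i)_*\xi$. The characters $\kappa(\la\cdot,v_i\ra)$ and $\kappa(\la\cdot,v\ra)$ agree on $L$, so $\la\xi_i,f_0\ra\neq0$ for all $i$.

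Given $I$, consider the subspace
$$\mathcal K:=\{f\in\Sc(V):\la\xi_i,f\ra=0\text{ for all large } i\in I\}.$$
It does not contain $f_0$. Choose a linear functional $u$ on $\Sc(V)$ with $u|_{\mathcal K}=0$ and $\la u,f_0\ra=1$. It is a distribution, since no continuity is required.

If $z$ is not a limit as in (ii), then some neighborhood of $z$ misses $\Supp(\xi_i)$ for all large $i\in I$. Test functions on this neighborhood lie in $\mathcal K$, so $z\notin\Supp(u)$. This proves (ii).

Since $\la\widehat u,1_D\ra=1$, the support of $\widehat u$ meets $D$. Let $v'\notin WF_y(\xi)$ and take balls $A\ni y$ and $D'\ni v'$ as in Lemma \ref{one}. Let $h\in\Sc(D')$. For large $i$ the function $\widehat h\circ g_i$ is supported in $A$, and
$$\la\xi_i,\widehat h\ra=\int h(\eta)\,\kappa(-\lambda_i\la x_i,\eta\ra)\,\widehat{1_A\xi}(\lambda_i\eta)\,d\eta=0.$$
So $\widehat h\in\mathcal K$, and $\widehat u$ vanishes on $D'$. This proves (i).
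\end{proof}

\begin{proof}[Proof of Theorem \ref{Aloc}]
Put $\cN:=\bigcup\cN_y(Y_a)$. It is compact. After replacing $X$ by a Zariski neighborhood of $y$, we choose an \'etale map $X\to V$. We use it to identify an analytic neighborhood $U$ of $y$ with an open subset of $V$, and we restrict $\xi$ to $U$. The induced map $T^*X\to T^*V$ respects the Liouville forms. So the Zariski closure $\Lambda$ of the image of $\bigcup CN^X_{Y_a}$ is $\alpha$-isotropic.

Fix a ball $D\ni v$ and take $g_i$ from Proposition \ref{blow}. Proposition \ref{limits}(i), applied to $\Lambda$, gives a set $I$ and a variety $\Lambda'$. Proposition \ref{limits}(ii), applied to $\Lambda'$, gives a variety $\Lambda''$. Let $u$ be the distribution attached to $I$.

\medskip
\emph{Step 1. For every $z\in\Supp(u)$ there is $N\in\cN$ with $N\subset\Lambda'_z$.}

Write $z=\lim g_{i_k}(\sigma_k)$ with $\sigma_k\in\Supp(\xi)$. Then $\sigma_k\to y$. Moving each $\sigma_k$ by less than $|\lambda_{i_k}|^{-1}/k$ and passing to a subsequence, we may assume instead that all $\sigma_k$ lie in one $Y_a(F)$, and that $CN^X_{Y_a,\sigma_k}$ converges to some $N\in\cN$. Every vector of $N$ is a limit of vectors $v_k$ with $(\sigma_k,v_k)\in\Lambda(F)$. Hence $N\subset\Lambda'_z$.

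\medskip
\emph{Step 2. For every $(v',w)\in WF(\widehat u)$ there is $N\in\cN$ with $N\subset\Lambda''_w$.}

By Lemma \ref{asym}, $w=\lim t_kz_k$ with $z_k\in\Supp(u)$ and $t_k\to0$. Choose $N_k\subset\Lambda'_{z_k}$ by Step 1, and let $N$ be a limit point of the $N_k$.

\medskip
\emph{Step 3. There are $v'\in D$ and $N\in\cN$ with $v'+N\subset\overline{WF_y(\xi)\cap D}$.}

Let $\Sigma:=\Supp(\widehat u)\cap D$. It is a non-empty subset of $WF_y(\xi)\cap D$. The latter set is stable under scalars close to $1$, so its Zariski closure is a cone. Hence this closure contains $Z_0:=\overline{F^\times\Sigma}$.

Let $Z$ be an irreducible component of $Z_0$ and put $R:=\Sigma\cap Z\cap Z_0^{\sm}$. Then $F^\times R$ is Zariski dense in $Z$. Proposition \ref{bidual} gives $v'\in R$ and $w\in CN^{V^*}_{Z,v'}(F)$ with $v'+\Lambda''_w\subset Z$. The point $v'$ belongs to $\Supp(\widehat u)$, and near it $\widehat u$ is supported on the manifold $Z^{\sm}(F)$. By Theorem \ref{shift}, $(v',w)\in WF(\widehat u)$. Step 2 now gives $N\in\cN$ with $v'+N\subset Z$.

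\medskip
\emph{Step 4. Conclusion.}

Apply Step 3 to balls $D_j$ shrinking to $v$. We get $v_j\to v$ and $N_j\in\cN$, and we may assume that $N_j\to N\in\cN$. For any neighborhood $D$ of $v$ we have $v_j+N_j\subset\overline{WF_y(\xi)\cap D}$ for large $j$. The $F$-points of this variety form a closed set, so it contains $v+N$.
\end{proof}

\begin{example}\label{axes}
Let $\mu=|x|1_{\cO}(x)\,dx$ and $\xi=\mu\otimes\delta_0-\delta_0\otimes\mu$. This measure is supported on the two axes $Y_1,Y_2$ of $F^2$. For a ball $A\ni0$ and large $|a|,|b|$ we have $\widehat{1_A\xi}(a,b)=c(|a|^{-2}-|b|^{-2})$ with $c\neq0$. So a covector $(a,b)$ with $ab\neq0$ lies in $WF_0(\xi)$ exactly when $|a|\neq|b|$. No line through such a covector and parallel to an axis is contained in $WF_0(\xi)$. Thus Theorem \ref{A} is false without the Zariski closure.
\end{example}

\subsection{Characterization of singular supports}\label{secB}$ $\\
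In this subsection we prove Theorem \ref{B}. The implication (ii)$\Rightarrow$(i) is obvious.

\subsubsection{Necessity}

\begin{lemma}\label{strata}
Let $\xi$ be a distribution on an open set $\Omega\subset X(F)$. There are smooth locally closed subvarieties $Y_1,\dots,Y_m$ with $CN^X_{Y_a}\subset SS(\xi)$ and $\Supp(\xi)\subset\bigcup\cl(Y_a(F))$.
\end{lemma}
\begin{proof}
We use induction on the dimension of $Y:=\overline{\Supp(\xi)}$, the case $\xi=0$ being trivial. Put $Y_1:=Y^{\sm}$. By Theorem \ref{shift}, $CN^X_{Y_1,x}\subset SS(\xi)$ for $x\in\Supp(\xi)\cap Y_1$. These points are Zariski dense in $Y_1$, so $CN^X_{Y_1}\subset SS(\xi)$. The restriction of $\xi$ to $\Omega-\cl(Y_1(F))$ is supported on the singular locus of $Y$, and the induction hypothesis applies to it.
\end{proof}

By Theorem \ref{A} for these $Y_a$, every point of $WF(\xi)$ is a ruled point of the conic variety $SS(\xi)$. This proves (i)$\Rightarrow$(iii).

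\subsubsection{Sufficiency}
Let $S$ be conic and conormally ruled. We call a pair $(Y,N)$ as in the definition of a ruled point $(y,v)$ a \emph{witness} for it. Since $S$ is closed and conic, a witness satisfies $Fv+N\subset S_y$. Let $P$ be the set of ruled points that have a witness with $v\notin N$.

We need two lemmas. The first describes the components that $P$ misses. The second provides the building blocks for the other components.

\begin{lemma}\label{dichotomy}
Let $S_1$ be an irreducible component of $S$ which is not contained in $\overline P$. Then $S_1=\overline{CN_Y^X}$ for a smooth irreducible $Y$ with $Y(F)\neq\emptyset$.
\end{lemma}
\begin{proof}
The set $p(S_1)$ is closed because $S_1$ is conic. Let $Y$ be its smooth locus. Let $R$ be the set of ruled points of $S$ in $S_1$ that lie over $Y$, outside $\overline P$, and outside the other components. It is Zariski dense in $S_1$.

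Let $(y,v)\in R$ have the witness $(Y',N)$, where we may take $Y'$ irreducible. Then $v\in N$. The irreducible variety $\overline{CN^X_{Y'}}\subset S$ contains $N$, hence $(y,v)$, and so it lies in $S_1$. Thus $Y'\subset p(S_1)$. At points $y'\in Y'(F)$ near $y$ we therefore have $CN^X_{Y,y'}\subset CN^X_{Y',y'}$. In the limit we get $CN^X_{Y,y}\subset N\subset S_1$.

Since $p(R)$ is Zariski dense in $Y$, it follows that $CN_Y^X\subset S_1$. So $(Y,CN^X_{Y,y})$ is also a witness for each $(y,v)\in R$. As $(y,v)\notin P$, we get $v\in CN^X_{Y,y}$. Hence $R\subset CN_Y^X\subset S_1$.
\end{proof}

\begin{lemma}\label{packet}
Let $Y\subset V$ be an analytic submanifold, $x\in Y$ and $v\in V^*-CN^V_{Y,x}$. Put $L:=Fv+CN^V_{Y,x}$. For every $\eps>0$ there are $\lambda\in F$ with $|\lambda|>1/\eps$, and a locally constant compactly supported measure $\mu$ on $Y$ of total variation $1$, such that
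\begin{enumerate}
\item[(i)] $\mu$ is supported within distance $\eps$ of $x$;
\item[(ii)] $\widehat\mu(\lambda v)\neq0$;
\item[(iii)] $\dist(\eta,L)\leq\eps|\eta|$ whenever $\widehat\mu(\eta)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\eps$ is arbitrary, we may assume $\eps<1$ and make any affine change of coordinates. Choose a complement to $T_xY$ inside $\ker v$. We may then assume that $x=0$, $T_xY=F^d\times0$ and $v=(v',0)$ with $v'\neq0$. Near $0$ the manifold $Y$ is the graph of an analytic map $\varphi$ with $d\varphi(0)=0$. Choose a ball $B\subset F^d$ around $0$, of radius $r\leq\eps$, on which $\varphi$ is $\eps$-Lipschitz. Choose $\lambda$ with $|\lambda|>1/\eps$ and $|\lambda v'|\geq 1/(\eps r)$.

Let $\mu$ be the image of $\vol(B)^{-1}\kappa(-\lambda\la s,v'\ra)1_B\,ds$ under $s\mapsto(s,\varphi(s))$. For $\eta=(\eta',\eta'')$ we have
$$\widehat\mu(\eta)=\vol(B)^{-1}\int_B\kappa\big(\la s,\eta'-\lambda v'\ra+\la\varphi(s),\eta''\ra\big)\,ds .$$
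Properties (i) and (ii) are clear. If $\widehat\mu(\eta)\neq0$, then by Lemma \ref{phase} either $|\eta'-\lambda v'|\leq\eps|\eta''|$ or $|\eta'-\lambda v'|\leq1/r$. In the second case $|\eta'|=|\lambda v'|\geq1/(\eps r)$. So in both cases $|\eta'-\lambda v'|\leq\eps|\eta|$. Since $(\lambda v',\eta'')\in L$, this gives (iii).
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) in Theorem \ref{B}]
Partition $X(F)$ into countably many compact open charts, each identified with $\cO^n$. Balls and Fourier transforms refer to these charts. We first construct a finite measure $\xi'$ with $\overline P\subset SS(\xi')\subset S$. If $P$ is empty we take $\xi'=0$ and go to Step 4.

\medskip
\emph{Step 1. Construction.}

Choose a sequence $(y_j,v_j)\in P$ which is Zariski dense in $\overline P$ and in which each term occurs infinitely often. Let $(Y_j,N_j)$ be witnesses with $v_j\notin N_j$, and put $L_j:=Fv_j+N_j\subset S_{y_j}$. There are points $x\in Y_j(F)$ tending to $y_j$ for which $CN^X_{Y_j,x}$ tends to $N_j$. For them, eventually $v_j\notin CN^X_{Y_j,x}$, and $Fv_j+CN^X_{Y_j,x}$ tends to $L_j$. Applying Lemma \ref{packet} at such a point, we get measures $\mu_j$ of total variation $1$ and scalars $\lambda_j$ with $|\lambda_j|>j$ such that
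\begin{itemize}
\item $\mu_j$ is supported in the chart of $y_j$, within distance $1/j$ of $y_j$;
\item $WF(\mu_j)\subset CN^X_{Y_j}\subset S$;
\item $\widehat{\mu_j}(\lambda_jv_j)\neq0$;
\item $\dist(\eta,L_j)\leq|\eta|/j$ whenever $\widehat{\mu_j}(\eta)\neq0$.
\end{itemize}
For $c\in\ell^1$ put $\xi_c:=\sum c_j\mu_j$.

\medskip
\emph{Step 2. $WF(\xi_c)\subset S$ for every $c$.}

Let $(x,v)\notin S(F)$. If $v=0$, then $x$ is outside the closed set $p(S)$, which contains $\Supp(\xi_c)$. Let $v\neq0$. Choose balls $A\ni x$ and $D\ni v$ such that $A\times D$ misses $S$ and $D$ has radius $\rho|v|$ with $\rho<1$.

Suppose that $1/j$ is smaller than $\rho$ and than the radius of $A$. If $y_j\notin A$ then $1_A\mu_j=0$. If $y_j\in A$ then $1_A\mu_j=\mu_j$, and $L_j$ misses $\lambda D$ for all $\lambda\in F^\times$. Hence $\dist(\eta,L_j)>\rho|\eta|$ for $\eta\in\lambda D$, and $\widehat{\mu_j}$ vanishes on $\lambda D$. By Lemma \ref{one}, $(x,v)$ is outside the wave front set of the sum over all these $j$. The finitely many remaining terms have wave front sets in $S$.

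\medskip
\emph{Step 3. $\overline P\subset SS(\xi_c)$ for some $c$.}

For each $j$ and each ball $A\supset\Supp(\mu_j)$ in the chart of $y_j$, the functional $c\mapsto\widehat{1_A\xi_c}(\lambda_jv_j)$ on $\ell^1$ is continuous and non-zero. There are countably many such functionals, so by Baire's theorem some $c$ is annihilated by none of them. Put $\xi':=\xi_c$.

Let $(y,v)$ be a term of our sequence and let $A\ni y$ be a ball. For all large $j$ with $(y_j,v_j)=(y,v)$ we have $\widehat{1_A\xi'}(\lambda_jv)\neq0$. By Lemma \ref{one}, $(y,v)\in WF(\xi')$.

\medskip
\emph{Step 4. The remaining components.}

Let $S_1,\dots,S_r$ be the components of $S$ that are not contained in $SS(\xi')$. By Lemma \ref{dichotomy}, each $S_i$ is the closure of the conormal bundle of a smooth irreducible variety with an $F$-point. A non-zero locally constant compactly supported measure $\nu_i$ on this variety has $SS(\nu_i)=S_i$. Put $\xi:=\xi'+\sum\nu_i$. Then $SS(\xi)\subset S$. Each component of $S$ lies in the singular support of exactly one summand, and therefore it lies in $SS(\xi)$.
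\end{proof}

The criterion is sensitive to the arithmetic of the singularities of the support.

\begin{example}
Let $n\geq3$, let $Q$ be a non-degenerate isotropic quadratic form on $V$, and identify $V^*$ with $V$. Let $Y=\{Q=0\}-\{0\}$, let $L\subset V$ be a two-dimensional subspace, and put
$$S:=\overline{CN_Y^V}\cup(\{0\}\times L).$$
For every $L$ this variety is invariant under conormal shifts over the smooth points of $p(S)$. However, it is a singular support if and only if $Q|_L$ is isotropic over $F$.

Indeed, $\cN_0(Y)$ consists of the isotropic $F$-lines. If $L$ contains one, then $S$ is conormally ruled. Suppose that it does not. Any $Y'$ with $CN^V_{Y'}\subset S$ is open in $Y$, and $S_0=\{Q=0\}\cup L$. A line with isotropic direction through a non-zero point of $L(F)$ lies neither in $L$ nor in $\{Q=0\}$. So the component $\{0\}\times L$ has no non-zero ruled points.
\end{example}

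\section{Applications towards the integrability conjecture}\label{app}

\subsection{Supports of a given dimension}

\begin{corollary}\label{dim}
Let $Y\subset X$ be a closed subvariety of dimension $d$ in which $Y(F)$ is Zariski dense.
\begin{enumerate}
\item[(i)] If $\xi$ is supported on $Y(F)$, then every component of $SS(\xi)$ has dimension at least $\min(n,n-d+1)$.
\item[(ii)] If $d\leq1$, then $SS(\xi)$ is coisotropic for every such $\xi$.
\item[(iii)] If $d\geq2$, then for some such $\xi$ the variety $SS(\xi)$ has a component of dimension $n-d+1<n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $S=SS(\xi)$ and let $S_1$ be a component of $S$. If it is the closure of a conormal bundle, it is Lagrangian and there is nothing to prove. Otherwise, by Lemma \ref{dichotomy}, the points $(y,v)\in P\cap S_1$ that lie on no other component are dense in $S_1$. Such a point has a witness $(Y',N)$ with $v\notin N$, and $Fv+N\subset S_1$. Since $Y'\subset p(S)\subset Y$, we have $\dim(Fv+N)\geq n-d+1$. This proves (i). If $d\leq1$, then $Fv+N=T_y^*X$. So $S_1=p^{-1}(p(S_1))$, which is coisotropic. This proves (ii).

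For (iii), let $Y_0$ be the smooth locus of a $d$-dimensional component of $Y$. Take $y\in Y_0(F)$ and $v\in T_y^*X(F)$ outside $CN^X_{Y_0,y}$. The union of $\overline{CN^X_{Y_0}}$ and $Fv+CN^X_{Y_0,y}$ is conormally ruled, and Theorem \ref{B} applies.
\end{proof}

\begin{remark}
In \cite[\S3]{Aiz} weak coisotropy is defined by four conditions. The one that Theorem \ref{shift} yields for $SS(\xi)$ is (iv), which concerns the fibers over smooth points of the projection. For reducible varieties it does not imply the conditions (i) and (ii) on tangent spaces. Those force every component to have dimension at least $n$, so they can fail for $SS(\xi)$.
\end{remark}

\subsection{Actions with finitely many orbits}$ $\\
In the rest of the paper $E/F$ is the unramified quadratic extension, with ring of integers $\cO_E$, and $\val(\varpi)=1$. Choose $\beta\in\cO_E$ with $\tr\beta=1$, and a generator $\delta$ of the $\cO$-module of traceless elements of $\cO_E$. Then $\beta,\delta$ is a basis of $\cO_E$, so
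\begin{equation}\label{basis}
\val(a\beta+b\delta)=\min(\val a,\val b)\qquad(a,b\in F).
\end{equation}
We view $E$ as $F^2$ by means of this basis.

Our example is the kernel of a standard intertwining operator for the unitary group in three variables, at a special parameter. It is modeled on the Szeg\H o kernel of the real Heisenberg group, whose wave front set is a half-line. Theorem \ref{C} will follow from a local computation.

\begin{lemma}\label{szego}
The function $K(w,z)=(-q)^{\min(2\val w,\,\val z)}$ on $E\times F$ is locally integrable, and $WF_0(K)$ is the line spanned by $dz$.
\end{lemma}
\begin{proof}
Let $L_j=\{\val w\geq\lceil j/2\rceil,\ \val z\geq j\}$. Its volume is $q^{-2\lceil j/2\rceil-j}$, and
$$1_{L_0}K=1_{L_0}+(1+q^{-1})\sum_{j\geq1}(-q)^j1_{L_j}.$$
The series converges in $L^1$. In the dual coordinates $(\omega,\tau)$, the Fourier transform of $(-q)^j1_{L_j}$ is $(-1)^jq^{-2\lceil j/2\rceil}$ times the characteristic function of $\{|\omega|\leq q^{\lceil j/2\rceil},\ |\tau|\leq q^j\}$. Combining the terms $j=2k-1$ and $j=2k$, we get
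$$\widehat{1_{L_0}K}=1_{\{|\omega|\leq1,\ |\tau|\leq1\}}+(1+q^{-1})\sum_{k\geq1}q^{-2k}\,1_{\{|\omega|\leq q^k,\ |\tau|=q^{2k}\}}.$$
This function is supported where $|\omega|^2\leq\max(1,|\tau|)$. By Lemma \ref{one}, $WF_0(K)\subset\{\omega=0\}$. For any ball $A\ni0$ the function $(1_{L_0}-1_A)K$ is a test function. So $\widehat{1_AK}(0,\varpi^{-2k})\neq0$ for large $k$, and $dz\in WF_0(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the Hermitian form $h(a,b)=a_1\bar b_3+a_3\bar b_1-a_2\bar b_2$ on $E^3$, and put
$$X:=\{a\in\operatorname{Res}_{E/F}(\mathbb A^3-\{0\}): h(a,a)=0\}.$$
This is a smooth variety of dimension $5$. The torus $\operatorname{Res}_{E/F}\mathbb G_m$ acts on it by scalars, and the quotient is the flag variety of the unitary group of $h$. The stabilizer of the line $Ee_1$ is a Borel subgroup. Let $G$ be the product of its unipotent radical and the torus. By the Bruhat decomposition, $G$ has six geometric orbits on $X$.

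Let $m$ be the Gelfand--Leray measure on $X(F)$, and let $\chi(t)=(-q)^{\val t}$ for $t\in E^\times$. Put $\xi:=\chi(a_3)\,m$. The unipotent radical preserves $m$ and $a_3=h(a,e_1)$. The torus multiplies both $m$ and $\chi(a_3)$ by characters. So $\xi$ is equivariant, once we know that $\chi(a_3)$ is locally integrable.

Where $a_3\neq0$, the measure $\xi$ is locally constant and non-zero. If $a\in X(F)$ and $a_3=0$, then $a_2=0$ and $a_1\neq0$. On the Zariski open set where $a_1$ is invertible we have coordinates $(a_1,w,z)\in E^\times\times E\times F$, given by
$$a=a_1\cdot(1,\ w,\ \beta\Nm(w)+\delta z).$$
By \eqref{basis}, $\chi(a_3)=\chi(a_1)K(w,z)$. So by Lemma \ref{szego} $\xi$ is well defined, and $WF(\xi)$ is the union of the zero section and the set
$$\{((a_1,0,0),\ \tau\,dz): a_1\in E^\times,\ \tau\in F\}.$$
The Zariski closure of this set is a component of $SS(\xi)$ of dimension $3$.
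\end{proof}

\subsection{Enlargements of the wave front set}$ $\\
The idea of the proof of Theorem \ref{D} is that a non-constant rational function can be bounded on all $F$-points. This allows one distribution to be invariant under many compact tori.

\begin{proof}[Proof of Theorem \ref{D}]
Let $V=E\times F\times F$ with coordinates $(z,x,t)$. Let $(\zeta,\eta,\tau)$ be the dual coordinates for the pairing $\tr(z\zeta)+x\eta+t\tau$. Let $T$ be the torus of elements of norm one in $E$, and put $\lambda_k=\varpi^{-2k}$.

\medskip
\emph{Step 1. The distribution.}

Let $\nu_k$ be the image of the Haar probability measure of $T(F)\times\varpi^{-k}\cO$ under the map
$$(u,\eta)\mapsto(\lambda_ku,\ \eta,\ \eta^2/\lambda_k)\in V^* .$$
Put $\nu=\sum_{k\geq1}2^{-k}\nu_k$. Let $\xi$ be the product of the bounded continuous function $\widehat\nu$ and the Haar measure of $V$. Then $\widehat\xi$ is supported on the cone defined by
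$$\Phi:=\Nm(\zeta)\tau^2-\eta^4=0.$$
The covector $v_k=(\lambda_k,0,0)$ lies in the support of the positive measure $\nu$. So for a ball $A\ni0$ with annihilator $A^\perp$ we have
$$\widehat{1_A\xi}(-v_k)=\vol(A)\,\nu(v_k+A^\perp)>0 .$$
By Lemma \ref{one},
\begin{equation}\label{inWF}
(1,0,0)\in WF_0(\xi).
\end{equation}

\emph{Step 2. Its symmetries.}

We have $\widehat{\nu_k}(z,x,t)=J_k(z)I_k(x,t)$, where
$$J_k(z)=\int_{T(F)}\kappa(\tr(\lambda_kuz))\,du,\qquad I_k(x,t)=q^{-k}\int_{|\eta|\leq q^k}\kappa(x\eta+t\eta^2/\lambda_k)\,d\eta .$$
The function $J_k$ is invariant under multiplication by $T(F)$ and under shifts by $\varpi^{2k}\cO_E$. By Lemma \ref{phase}, $I_k(x,t)=0$ unless $|x|\leq q^{-k}\max(1,|t|)$.

Let $Q(t)=\Nm(t\beta+\delta)$. By \eqref{basis}, $|Q(t)|=\max(1,|t|)^2$ for $t\in F$. So the Zariski open set $U=\{Q(t)\neq0\}$ contains all the $F$-points of $V$, and $x^2/Q(t)\in\varpi^{2k}\cO$ wherever $I_k(x,t)\neq0$. For each $b\in\cO_E$ define an algebraic action of $T$ on $U$ by
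$$u\cdot(z,x,t)=\Big(uz+(1-u)\frac{b\,x^2}{Q(t)},\ x,\ t\Big).$$
Under each of these actions, $T(F)$ preserves the Haar measure and every $\widehat{\nu_k}$. Hence it preserves $\xi$.

\medskip
\emph{Step 3. The contradiction.}

Suppose that an assignment satisfying (a)--(d) exists. Let $S\subset T^*U$ be the variety attached to $\xi$, viewed as a distribution on $U(F)$. Let $S^0$ be its open part where $\zeta\neq0$. By (a) and \eqref{inWF}, $S^0$ is not empty. By (a) and (c), $\Phi$ vanishes on $S$.

The Lie algebra of $T$ is spanned by $\delta$. So by (b) the functions
$$\tr(\delta z\zeta)-\frac{x^2}{Q(t)}\tr(\delta b\zeta),\qquad b\in\cO_E,$$
vanish on $S$. Subtracting the one with $b=0$, we see that $x^2\tr(\delta b\zeta)$ vanishes on $S$ for all $b\in\cO_E$. The forms $\tr(\delta b\zeta)$ span all linear forms in $\zeta$, so $x$ vanishes on $S^0$.

The Poisson bracket with $x$ is $\pm\partial/\partial\eta$. By (d), the function $\partial^4\Phi/\partial\eta^4=-24$ vanishes on $S^0$. This is absurd.
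\end{proof}

\begin{remark}
The requirement $WF(\xi)\subset S(\xi)$ is essential. Let $Y$ be the smooth locus of $\overline{\Supp(\xi)}$. By the proof of Lemma \ref{strata}, the Lagrangian variety $\overline{CN_Y^X}$ lies in $SS(\xi)$. It is compatible with restriction to Zariski open sets, and it inherits (b) and (c) from $SS(\xi)$, for which they are proved in \cite{Aiz}. So the singular support can be made coisotropic by shrinking it, but not by enlarging it.
\end{remark}

\end{document}
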